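\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{times}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\dist}{dist}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\begin{document}

\title{Lattice Dimension by Bending and Straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of Eppstein's matching formula and polynomial time
algorithm for the lattice dimension of a graph. Both directions of the
formula come from one reversible step, which replaces a coordinate by its
positive and negative parts.
\end{abstract}

\section{Introduction}

The \emph{lattice dimension} of a finite connected graph $G$ is the least
$d$ for which $G$ embeds isometrically in $\Z^d$ with the $L_1$ metric.
Eppstein~\cite{Epp05} proved that this number, when it exists, is
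$\tau-|M|$, where $\tau$ is the least dimension of a hypercube containing
$G$ isometrically and $M$ is a maximum matching in the \emph{semicube
graph} of $G$. We derive his theorem from the fact that bending a
coordinate axis through a right angle does not change $L_1$ distances.
Bending adds one dimension and yields one matching edge, while
straightening uses one matching edge and removes one dimension. The proof
of the formula relies on no outside result, and the algorithm needs only a
subroutine for maximum matching.

\section{Related Work}

The isometric subgraphs of hypercubes, or \emph{partial cubes}, were
characterized by Djokovi\'c~\cite{Djo73}. The sets $W_{uv}$ used below are
his, and Lemma~\ref{lem:ends} is a form of the standard fact that hypercube
embeddings are unique. That fact is quoted in~\cite{Epp05}; we include its
proof.

The proofs of the matching formula known to us follow~\cite{Epp05}. To get
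a matching from an embedding, one writes the coordinates in unary and
identifies their threshold sets with the semicubes. To get an embedding
from a matching, one adds an edge between every two complementary
semicubes, shows that alternate semicubes along a path are nested, and
deduces that the resulting graph has no cycles. Each of its paths is then
oriented and turned into a coordinate, and distances are checked by
counting the semicubes that separate two vertices. A later
account~\cite{Epp04} describes the coordinates more briefly, using the same
paths. This passage from matchings to chains resembles Fulkerson's proof of
Dilworth's theorem~\cite{Ful56}. Fleiner~\cite{Fle97} solved the
corresponding chain covering problem for posets with an order-reversing
pairing of their elements, and the link between $L_1$ dimension and nested
families of cuts appears in~\cite{BCL98}.

Our argument produces the same embeddings without forming paths or chains.
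There are thus no cycles to exclude and no semicubes to put in order, and
one identity about two numbers replaces the distance computations in both
directions. The identity itself is a familiar property of positive and
negative parts. The nearest precedent we know for our use of it is
Ovchinnikov's induction for trees~\cite{Ovc04}, which lays two pendant
paths along opposite halves of a new axis; this is a special case of
straightening.

\section{Semicubes and Ends}

Let $G$ be a finite connected graph with vertex set $V$. An
\emph{embedding} of dimension $d$ is a list of nonconstant functions
$f_1,\dots,f_d\colon V\to\Z$, its \emph{coordinates}, such that
\begin{equation}\label{eq:iso}
\dist(u,v)=\sum_{i=1}^d |f_i(u)-f_i(v)|\qquad\text{for all }u,v\in V.
\end{equation}
Excluding constant functions loses nothing, since they contribute zero to
the sum. An embedding is \emph{binary} if each coordinate takes only two
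values.

The two \emph{ends} of a coordinate $f$ are the set of vertices where $f$
is smallest and the set where $f$ is largest. They are nonempty and
disjoint. The ends of an embedding are the ends of all its coordinates.
Replacing $f$ by $c\pm f$, for an integer $c$, affects
neither~\eqref{eq:iso} nor the family of ends.

A \emph{semicube} is a set $W_{uv}=\{w\mid\dist(w,u)<\dist(w,v)\}$, where
$u$ and $v$ are adjacent. The \emph{semicube graph} $\Sc(G)$ has the
distinct semicubes as its vertices, with $A$ adjacent to $B$ when
\[
A\cup B=V\qquad\text{and}\qquad A\cap B\ne\emptyset.
\]

\begin{lemma}\label{lem:ends}
An embedding of dimension $d$ has $2d$ distinct ends. The ends of a binary
embedding are exactly the semicubes.
\end{lemma}

\begin{proof}
By~\eqref{eq:iso}, each edge changes exactly one coordinate. Let $A$ be an
end of $f$. As $G$ is connected, some edge leaves $A$. This edge changes
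$f$ and hence nothing else, so $A$ is not an end of any other coordinate.

Now let the embedding be binary, and let the edge $uv$ change $f$. The sums
for $\dist(w,u)$ and $\dist(w,v)$ differ only in the term for $f$, so
$w\in W_{uv}$ exactly when $f(w)=f(u)$. Thus $W_{uv}$ and $W_{vu}$ are the
ends of $f$. Every edge, and every coordinate, occurs in this way.
\end{proof}

A partial cube has an embedding with values in $\{0,1\}$, and the least
dimension $\tau$ of such an embedding is its \emph{isometric dimension}. By
the lemma it has $2\tau$ semicubes, and all its binary embeddings have
dimension $\tau$. The lemma also shows that our definition of $\Sc(G)$
agrees with the one in~\cite{Epp05}, which is phrased in hypercube
coordinates.

\section{Bending and Straightening}

\begin{figure}[t]
\centering
\begin{picture}(285,85)
\put(10,20){\line(1,0){100}}
\multiput(10,20)(25,0){5}{\circle*{4}}
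\put(60,8){\makebox(0,0){$0$}}
\put(117,17){$h$}
\put(145,45){\vector(1,0){45}}
\put(167,54){\makebox(0,0){\small bend}}
\put(190,37){\vector(-1,0){45}}
\put(167,27){\makebox(0,0){\small straighten}}
\put(215,20){\line(1,0){50}}
\put(215,20){\line(0,1){50}}
\multiput(215,20)(25,0){3}{\circle*{4}}
\multiput(215,45)(0,25){2}{\circle*{4}}
\put(215,8){\makebox(0,0){$0$}}
\put(272,17){$h^+$}
\put(222,68){$h^-$}
\end{picture}
\caption{The five points have the same $L_1$ distances on the left and on
the right.}
\label{fig:bend}
\end{figure}

Write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$, so that $x=x^+-x^-$. Let
$h\colon V\to\Z$ take both positive and negative values. Replacing $h$ by
the two functions $h^+,h^-$ in a list of functions is called
\emph{bending}, and the reverse replacement is called \emph{straightening}
(Figure~\ref{fig:bend}).

\begin{lemma}\label{lem:bend}
Bending and straightening take embeddings to embeddings. Bending keeps all
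the old ends and adds two new ones, $\{h\le0\}$ and $\{h\ge0\}$.
Straightening removes just these two.
\end{lemma}

\begin{proof}
For $x\ge y$, both terms on the right of $x-y=(x^+-y^+)+(y^--x^-)$ are
nonnegative. By symmetry, for all $x$ and $y$,
\[
|x-y|=|x^+-y^+|+|x^--y^-|,
\]
so both operations preserve the sum in~\eqref{eq:iso}. The nonconstant
functions $h^+$ and $h^-$ are largest on the two ends of $h$, and smallest
on $\{h\le0\}$ and $\{h\ge0\}$ respectively. The last two ends are new
because the ends of the bent embedding are distinct, by
Lemma~\ref{lem:ends}.
\end{proof}

\section{From Embeddings to Matchings and Back}

Let $G$ be a partial cube of isometric dimension $\tau$.

\begin{lemma}\label{lem:to-matching}
If $G$ has an embedding of dimension $d$, then $\Sc(G)$ has a matching with
$\tau-d$ edges.
\end{lemma}

\begin{proof}
While some coordinate $h$ takes at least three values, translate it so that
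it takes a negative value, the value zero, and a positive value, and bend
it. The two new ends $\{h\le0\}$ and $\{h\ge0\}$ cover $V$ and intersect.

Ends are never lost and $V$ has finitely many subsets, so the process
stops. The final embedding is binary, so there were $\tau-d$ bends, and all
the ends created are semicubes. Each bend has therefore supplied an edge of
$\Sc(G)$. These edges form a matching, since each consists of two ends that
were new when it was supplied.
\end{proof}

\begin{lemma}\label{lem:to-embedding}
If $M$ is a matching in $\Sc(G)$, then $G$ has an embedding of dimension
$\tau-|M|$ whose ends are the unmatched semicubes.
\end{lemma}

\begin{proof}
We use induction on $|M|$. If $M$ is empty, take a binary embedding.
Otherwise choose an edge $AB$ of $M$, and take the embedding for
$M\setminus\{AB\}$. Both $A$ and $B$ are among its ends. Since they
intersect, they are ends of different coordinates $f$ and $g$. Translate
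and reflect these so that $f,g\ge0$, with $A=\{f=0\}$ and $B=\{g=0\}$.

Since $A\cup B=V$, at every vertex at least one of $f,g$ is zero. Hence
$h=f-g$ has $h^+=f$ and $h^-=g$; in particular it takes both signs.
Straightening $f,g$ into $h$ lowers the dimension by one and removes just
the ends $\{h\le0\}=A$ and $\{h\ge0\}=B$.
\end{proof}

\section{The Main Result}

\begin{theorem}[Eppstein]\label{thm:formula}
For a partial cube $G$ of isometric dimension $\tau$ and a maximum matching
$M$ of $\Sc(G)$, the lattice dimension of $G$ equals $\tau-|M|$.
\end{theorem}

\begin{proof}
It is at least $\tau-|M|$ by Lemma~\ref{lem:to-matching}, and at most
$\tau-|M|$ by Lemma~\ref{lem:to-embedding}.
\end{proof}

Now let $G$ have $n\ge2$ vertices and $m$ edges. The time bounds
in~\cite{Epp05} are $O(n\tau^2)$ if a hypercube embedding is supplied and
$O(mn+n\tau^2)$ if not; the next theorem covers both. Note that
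$m\le n\tau/2$, because degrees in $\{0,1\}^\tau$ equal $\tau$. Also
$\tau<n$, because each coordinate changes along some edge of a fixed
spanning tree, and no edge changes two.

\begin{theorem}\label{thm:algorithm}
The lattice dimension of a partial cube $G$, and an embedding of that
dimension, can be computed from $G$ in time $O(n\tau^2)$.
\end{theorem}

\begin{proof}
First find a hypercube embedding by the usual method (see~\cite{Epp11}).
While some edge $uv$ is unmarked, compute $W_{uv}$ by breadth first search
from $u$ and from $v$, take its indicator function as a coordinate, and
mark all edges that change this coordinate. Fix any embedding $\mu$ in
$\{0,1\}^\tau$. By Lemma~\ref{lem:ends}, each round recovers a coordinate
of $\mu$, up to exchanging $0$ and $1$. The unmarked edges are exactly
those that change a coordinate not yet recovered. So we obtain all the
coordinates in $\tau$ rounds, in time $O(m\tau)=O(n\tau^2)$.

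Build $\Sc(G)$ by spending $O(n)$ time on each pair of semicubes. A maximum
matching in an $N$-vertex graph can be found in time
$O(N^3)$~\cite{Gab76}, which here is $O(\tau^3)=O(n\tau^2)$. Finally,
straighten once for each matching edge, as in
Lemma~\ref{lem:to-embedding}, keeping pointers between the coordinates and
their ends. There are at most $\tau$ such steps, each taking time $O(n)$.
\end{proof}

These theorems apply to every graph that has a lattice embedding. Indeed,
repeated bending makes any embedding binary, and the two values of a binary
coordinate differ by one because some edge changes it. After translation we
have a hypercube embedding, so the graph is a partial cube. Whether an
$n$-vertex graph is a partial cube can be tested in time
$O(n^2)$~\cite{Epp11}.

\section{Conclusions}

We have proved the matching formula by following only the ends of an
embedding as it is bent and straightened. The proof also explains the two
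conditions that define the semicube graph. Two ends that intersect belong
to different coordinates, and if they also cover the graph, those
coordinates can be merged by a subtraction.

Separately from the proof, we can answer the request in~\cite{Epp05} for a
faster construction of $\Sc(G)$. Given an embedding $\mu$ in
$\{0,1\}^\tau$, time $O(n\tau)$ suffices. Ends of the same coordinate are
never adjacent. Ends of different coordinates are never complementary, by
Lemma~\ref{lem:ends}, so for $i\ne j$ the semicubes $\{\mu_i\ne a\}$ and
$\{\mu_j\ne b\}$ are adjacent exactly when no vertex has the pattern
$\mu_i=a$, $\mu_j=b$. To list the patterns that occur, choose a rooted
spanning tree. Record all $O(\tau^2)$ patterns of the root, and at each
other vertex record only its $O(\tau)$ patterns that involve the coordinate
changed by the edge to its parent. Any pattern that occurs is recorded at a
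vertex of least depth having it. Using the $O(N^{2.5})$ matching algorithm
of Micali and Vazirani~\cite{MV80}, an optimal lattice embedding can
therefore be computed from $G$ and $\mu$ in time $O(n\tau+\tau^{2.5})$.

\raggedright
\begin{thebibliography}{10}

\bibitem{BCL98}
H.-J. Bandelt, V.~Chepoi, and M.~Laurent.
Embedding into rectilinear spaces.
\emph{Discrete Comput. Geom.} 19:595--604, 1998.

\bibitem{Djo73}
D.~\v{Z}. Djokovi\'c.
Distance-preserving subgraphs of hypercubes.
\emph{J. Combin. Theory Ser. B} 14:263--267, 1973.

\bibitem{Epp04}
D.~Eppstein.
Algorithms for drawing media.
arXiv:cs/0406020, 2004.

\bibitem{Epp05}
D.~Eppstein.
The lattice dimension of a graph.
\emph{European J. Combin.} 26:585--592, 2005. arXiv:cs/0402028.

\bibitem{Epp11}
D.~Eppstein.
Recognizing partial cubes in quadratic time.
\emph{J. Graph Algorithms Appl.} 15:269--293, 2011. arXiv:0705.1025.

\bibitem{Fle97}
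T.~Fleiner.
Covering a symmetric poset by symmetric chains.
\emph{Combinatorica} 17:339--344, 1997.

\bibitem{Ful56}
D.~R. Fulkerson.
Note on Dilworth's decomposition theorem for partially ordered sets.
\emph{Proc. Amer. Math. Soc.} 7:701--702, 1956.

\bibitem{Gab76}
H.~N. Gabow.
An efficient implementation of Edmonds' algorithm for maximum matching on
graphs.
\emph{J. ACM} 23:221--234, 1976.

\bibitem{MV80}
S.~Micali and V.~V. Vazirani.
An $O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general
graphs.
\emph{Proc. 21st IEEE Symp. Foundations of Computer Science}, pp.~17--27,
1980.

\bibitem{Ovc04}
S.~Ovchinnikov.
The lattice dimension of a tree.
arXiv:math/0402246, 2004.

\end{thebibliography}

\end{document}
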